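# Faithful Distributions for Graphs with Four Types of Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauritzen and Sadeghi showed that the Markov properties of undirected graphs, directed acyclic graphs, chain graphs and mixed graphs are instances of one separation criterion for graphs with four types of edges. We prove that this criterion is complete. Every such graph, with or without cycles, displays exactly the conditional independences of a regular Gaussian distribution, and also those of a strictly positive distribution on a finite state space. If no node is involved in two of three features (lines, dotted lines and feedback), the state spaces can be prescribed, and all variables can be binary. This covers chain mixed graphs, chain graphs with the AMP interpretation, and directed mixed graphs with cycles. Each excluded combination yields a graph with no strictly positive faithful binary distribution, and in general the number of states cannot be bounded, even for trees.

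## 1. Introduction

Graphical models describe conditional independence by separation in a graph. The description is exact for a distribution that has the independences shown by the graph and no others, and such a distribution is called *faithful* to the graph. Whether faithful distributions exist is a basic question about any separation criterion. If they do, the criterion finds every independence that follows from the Markov property, graphs with different separations define different models, and the assumption behind constraint-based structure learning can be met.

The question has been answered one class of graphs at a time. Faithful Gaussian and discrete distributions exist for undirected graphs [7, 12] and directed acyclic graphs [6, 13]; see [3] for general state spaces. For chain graphs with the LWF Markov property, discrete ones were constructed by Studený and Bouckaert [24], and Peña obtained them on prescribed state spaces [16] and in the Gaussian case [17]. Gaussian ones are also known for chain graphs with the AMP Markov property [11], marginal AMP graphs [18], ancestral graphs [19] and directed graphs with cycles [23]. Several of these results are reviewed in [21].

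Lauritzen and Sadeghi [10] showed that these criteria are special cases of a single criterion for graphs with lines, arrows, arcs and dotted lines. Their results leave open whether the independence models so defined belong to probability distributions. To our knowledge this has not been settled even for the chain mixed graphs and anterial graphs of [20], which underlie recent work on structure learning and equilibrium systems [14, 25]. Nor have faithful discrete distributions been constructed for all AMP chain graphs or all directed graphs with cycles. There are obstacles to the usual constructions: replacing arcs by hidden parents changes the independence model [25], discrete AMP models can be singular [4], and discrete structural equations with feedback need not obey $d$-separation [15].

Here we answer the question for the whole class. Every graph with four types of edges has a faithful regular Gaussian distribution and a faithful strictly positive discrete distribution. For the graphs we call tame, which include every proper subclass in the hierarchy of [10] as well as directed mixed graphs with cycles, the state spaces can be chosen in advance and may be binary. Outside this class, binary variables need not suffice.

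The paper is organized in the following way. Sections 2 and 3 contain terminology and a lemma on connecting walks. In Section 4 we give a Gaussian family for an arbitrary graph and expand its partial covariances over walks. In Section 5 we construct binary distributions for tame graphs. Section 6 treats discrete distributions for arbitrary graphs and the number of states they need. Section 7 concludes.

## 2. Graph terminology

### 2.1. Graphs

As in [10], a *graph* $G$ has a finite node set $V$ and edges of four types: *lines* $u-v$, *arrows* $u\to v$, *arcs* $u\leftrightarrow v$ and *dotted lines* $u\cdots v$. There are no loops. Two nodes may be joined by several edges, which we take to differ in type or direction. The word line on its own always means a solid line. If $u\to v$, then $u$ is a *parent* of $v$. The *line components* are the connected components of the subgraph formed by all nodes and all lines.

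Every edge other than a line has a *mark* at each end. The arrow $u\to v$ has a *tail* $\mathsf t$ at $u$ and a *head* $\mathsf h$ at $v$. An arc has two heads, and a dotted line has two *dots* $\mathsf d$.

A *walk* may repeat nodes and edges, whereas a *path* may not. Cutting a walk at the edges that are not lines divides it into *sections*, each a walk of lines or a single node. A section has an *entry mark* and an *exit mark*, given by the edges before and after it. At an endpoint of the walk we take the mark to be a tail. A section is a *collider* if its marks are two heads, or a head and a dot. Otherwise it is a *non-collider*.

We call a walk *anterior* if it consists of lines and of arrows traversed forwards. Unlike [10], we do not allow dotted lines here. The set $\mathrm{Ant}(A)$ consists of $A$ and all nodes from which an anterior walk leads to $A$.

### 2.2. Subclasses of graphs

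A *line node* is an endpoint of a line, and a *dotted node* is an endpoint of a dotted line. A *feedback node* lies on a closed anterior walk containing an arrow. We say that a graph is **tame** if no node is of two of these three kinds. Arcs are not restricted. A node that is neither a line node nor a dotted node is *plain*.

The following graphs are tame.

- Chain mixed graphs have no dotted or feedback nodes. They include anterial, summary and ancestral graphs.
- Chain graphs have no feedback nodes and one type of edge in each chain component. They include the LWF, AMP and multivariate regression cases.
- Marginal AMP graphs and alternative acyclic directed mixed graphs, in the notation of [10], have no line or feedback nodes.
- Directed mixed graphs, which have only arrows and arcs and may contain cycles, have no line or dotted nodes.

## 3. Graphical independence models

### 3.1. Separation and faithfulness

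A walk is *connecting* given $C$ if each collider section contains a node of $C$ and no other section does. For disjoint sets $A,B,C$ we write $A\perp B\mid C$ if no walk from $A$ to $B$ is connecting given $C$. These statements form the independence model $\mathcal J(G)$ of [10]. For directed mixed graphs this is the walk form of $d$-separation [8].

The distribution of $X=(X_v)_{v\in V}$ is *Markov* to $G$ if $A\perp B\mid C$ implies that $X_A$ and $X_B$ are conditionally independent given $X_C$. It is *faithful* to $G$ if the converse also holds. Thus a Markov distribution is faithful as soon as $X_i$ and $X_j$ are dependent given $X_C$ whenever the nodes $i$ and $j$ are connected given $C$.

### 3.2. Nodes reached by connecting walks

Suppose that $A\perp B\mid C$, and put $S=\mathrm{Ant}(A\cup B\cup C)$. For a mark $m$, let $R_m$ be the set of nodes at which a walk from $A$ can end if it is required to be connecting given $C$, with the exit mark of its last section taken to be $m$. Then $A\subseteq R_{\mathsf t}$, and $R_{\mathsf t}$ is disjoint from $B\cup C$. We say that $v$ is *entered by $m$* if some edge has mark $m$ at $v$ and mark $m'$ at its other endpoint $u$, where $u\in R_{m'}$.

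**Lemma 1.** *The following hold in any graph.*

*(i) Let $v\notin C$. If $v$ is entered by some mark, or is joined by a line to a node of $R_{\mathsf t}$, then $v\in R_{\mathsf t}$. If it is entered by a dot, then also $v\in R_{\mathsf d}$.*

*(ii) $R_{\mathsf t}\cap S\subseteq R_{\mathsf h}\cap R_{\mathsf d}$.*

*(iii) Let $\tau\subseteq S$ be a line component. If a node of $\tau$ is entered by a head, then $\tau\subseteq R_{\mathsf h}\cap R_{\mathsf d}$. If one is entered by a dot, then $\tau\subseteq R_{\mathsf h}$.*

*Proof.* Part (i) follows from the definitions.

For (ii), take a connecting walk from $A$ to $v\in S$ and a shortest anterior path $\pi$ from $v$ to $A\cup B\cup C$. The path cannot end in $B$, since appending it would connect $A$ to $B$. If it ends in $A$, its reverse is a connecting walk from $A$ to $v$ whose last section has entry mark $\mathsf t$. Such a section is a non-collider for every exit mark. If $\pi$ ends in $C$ and contains an arrow, appending $\pi$ and then its reverse gives a walk of the same kind. Finally, suppose that $\pi$ ends in $C$ and consists of lines. By appending $\pi$ and its reverse, or not, we can make the last section meet or avoid $C$, as the exit mark requires.

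For (iii), if $\tau$ meets $C$, extend the last section through a node of $C$ to any node of $\tau$. Otherwise $\tau\subseteq R_{\mathsf t}$ by (i), and (ii) applies. ∎

## 4. Faithful Gaussian distributions

### 4.1. A Gaussian family for every graph

Let $K$ be a positive definite matrix indexed by $V$ whose off-diagonal entries vanish except at lines. Let $\Lambda_{vu}=0$ unless $u\to v$. Let $\Omega$ and $D$ be symmetric matrices that vanish except at arcs and at dotted lines, respectively. Each edge $f$ other than a line thus has one parameter $\theta_f$. Put

$$\Sigma=(K-\Lambda)^{-1}\left\{K(K-D)^{-1}K+\Omega\right\}(K-\Lambda)^{-\top}.\tag{1}$$

We call $(K,\theta)$ *admissible* if $\Sigma$ is defined and positive definite. The admissible parameters form an open set containing every $(K,0)$. For $\Omega=D=0$ and a chain graph, (1) is the Gaussian LWF model. For diagonal $K$ it specializes to linear structural equations with correlated errors and to the AMP model of [2].

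Fix $C$ and distinct $i,j\notin C$, and write

$$\Gamma=K^{-1},\qquad \Phi=\Gamma_{VC}\Gamma_{CC}^{-1}\Gamma_{CV},\qquad \Gamma^C=\Gamma-\Phi .$$

A *trace* from $i$ to $j$ is a sequence $f_1,\dots,f_r$, $r\ge0$, of edges other than lines, each with a direction of traversal. Let $f_k$ lead from $b_{k-1}$ to $a_k$, and put $a_0=i$ and $b_r=j$. Each pair $(a_k,b_k)$ has an entry and an exit mark, as a section does, and is accordingly a collider or a non-collider. Deleting the lines from a walk gives its trace.

The next lemma extends the path rules for linear systems; see [27] for directed mixed graphs.

**Lemma 2.** *For small $\theta$, the partial covariance of $i$ and $j$ given $C$ is the absolutely convergent sum over traces*

$$\Sigma_{ij\cdot C}=\sum\ \prod_{k=1}^r\theta_{f_k}\prod_{k=0}^r g_k,\qquad 
g_k=\begin{cases}-\Phi_{a_kb_k}&\text{for a collider,}\\ \ \ \Gamma^C_{a_kb_k}&\text{for a non-collider.}\end{cases}\tag{2}$$

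*Proof.* Index matrices by $V\times\{\mathsf t,\mathsf h,\mathsf d\}$. Let $E$ be the symmetric matrix with entry $\theta_f$ at the two marked ends of each edge $f$, and put

$$T=\begin{pmatrix}\Gamma&\Gamma&\Gamma\\ \Gamma&0&0\\ \Gamma&0&\Gamma\end{pmatrix},\qquad N=(T^{-1}-E)^{-1}=\sum_{r\ge0}(TE)^rT .$$

The matrix $T$ is invertible, and its zero blocks correspond to colliders. Hence $N_{\mathsf{tt}}$ is a sum over traces without colliders. Such a trace consists of backward arrows, then either one arc or any number of dotted lines, and then forward arrows. Therefore

$$N_{\mathsf{tt}}=(I-\Gamma\Lambda)^{-1}\Big\{\Gamma\Omega\Gamma+\sum_{k\ge0}(\Gamma D)^k\Gamma\Big\}(I-\Gamma\Lambda)^{-\top}=\Sigma .$$

Let $N'$ and $T'$ be the Schur complements obtained by eliminating the indices $C\times\{\mathsf t\}$, and let $E'$ be the restriction of $E$ to the remaining indices. The inverse of a Schur complement is a submatrix of the inverse, so $N'^{-1}=T'^{-1}-E'$ and $N'=\sum_r(T'E')^rT'$. The matrix $T'$ arises by subtracting $\Phi$ from every block of $T$, so its entries are the $g_k$. Traces that use an eliminated index contribute zero to (2), because $\Gamma^C$ vanishes in the rows and columns of $C$. Taking the entry of $N'$ at $(i,\mathsf t),(j,\mathsf t)$ gives the result. ∎

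### 4.2. Faithfulness

**Theorem 1.** *Let $G$ be any graph. The distribution $\mathcal N(0,\Sigma)$ given by (1) is Markov to $G$ for every admissible parameter, and faithful to $G$ for almost every admissible parameter.*

*Proof.* The matrix $\Gamma^C$ is the inverse of $K_{V\setminus C,V\setminus C}$, padded with zeros. Thus $\Gamma^C_{ab}=0$ unless $a$ and $b$ are joined by a path of lines avoiding $C$. Also $\Phi_{ab}=0$ unless $a$ and $b$ lie in one line component that meets $C$. Consequently only traces of connecting walks contribute to (2). If $i\perp j\mid C$, the rational function $\Sigma_{ij\cdot C}$ vanishes on an open set and hence identically. This proves the Markov property.

Now suppose that there is a connecting walk, and consider the coefficient in (2) of the monomial in $\theta$ given by its trace. This coefficient is a finite sum over traces with the same multiset of edges. Take $K=L+sI$, where $L$ is the Laplacian matrix of the lines, and let $s\downarrow0$. For $a,b$ in a line component $\tau$ we have $\Gamma_{ab}=1/(s|\tau|)+O(1)$.

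If $\tau$ avoids $C$, then $\Gamma^C_{ab}=\Gamma_{ab}$. If $\tau$ meets $C$, the restriction of $L$ to $\tau\setminus C$ is a nonsingular M-matrix. Then $\Gamma^C_{ab}$ has a finite limit, which is positive when $a$ and $b$ are joined by lines avoiding $C$, and $\Phi_{ab}=1/(s|\tau|)+O(1)$.

The monomial determines the number of sections in each line component, since this is half the number of edge ends and walk endpoints in the component. Let $n_0$ be the number of sections in components avoiding $C$. A connecting trace with $\kappa$ colliders then contributes

$$(-1)^\kappa\{c+o(1)\}s^{-n_0-\kappa},\qquad c>0 .$$

The terms with the largest $\kappa$ dominate and have the same sign, so the coefficient is nonzero for small $s$. Hence $\Sigma_{ij\cdot C}$ is a nonzero rational function and vanishes only on a null set. There are finitely many triples $(i,j,C)$, and the result follows. ∎

## 5. Faithful binary distributions for tame graphs

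### 5.1. A binary family

Throughout this section $G$ is tame and all variables take values in $\{0,1\}$.

An arc cannot be treated as a hidden parent. For example, $i\perp b\mid a$ holds in $i\to a-b\leftrightarrow j$ but fails after that replacement. Instead we give each arc $\alpha$, with endpoints $u$ and $v$, two auxiliary variables $y_{\alpha u},y_{\alpha v}$ with the *signed* weight

$$\mu_\alpha(0,0)=1+\varepsilon_\alpha,\qquad \mu_\alpha(0,1)=\mu_\alpha(1,0)=-\varepsilon_\alpha,\qquad \mu_\alpha(1,1)=\varepsilon_\alpha .$$

Summing over either variable leaves a point mass at $0$ for the other.

The *inputs* of a node $v$ are the variables $x_u$ of its parents and the variables $y_{\alpha v}$ of its arcs. We collect them in a vector $z_v$. We use three kinds of kernels, in which the *potentials* $\psi$ are arbitrary tables.

**(a)** A line component $\tau$ with at least two nodes has the kernel

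$$k_\tau(x_\tau\mid z_\tau)=\frac1{Z_\tau(z_\tau)}\prod_{u-v\text{ in }\tau}\psi_{uv}(x_u,x_v)\prod_{v\in\tau}\psi_v(x_v,z_v),$$

where $Z_\tau$ makes the sum over $x_\tau$ equal to one.

**(b)** A dotted node $v$ has an auxiliary variable $e_v$ and the kernel $k_v=1\{x_v=e_v\oplus\max z_v\}$. Here $\oplus$ is addition modulo two, and an empty maximum is $0$. The variables $e_v$ have the joint weight

$$q(e)=\prod_v\psi_v(e_v)\prod_{u\cdots v}\psi_{uv}(e_u,e_v).$$

**(c)** A plain node $v$ has the kernel $k_v(1\mid z_v)=m_v$, $k_v(0\mid z_v)=1-m_v$, where $m_v=b_v+\sum_z b_{vz}z$ is an affine function of its inputs.

Kernel (b) is a binary version of the error representation of AMP chain graphs [2, 18], and (c) is the linear probability model used for acyclic graphs in [26]. Put

$$w(x)=\sum_{y,e}q(e)\prod_\alpha\mu_\alpha\prod k ,\tag{3}$$

where the last product is over all kernels. This is a rational function of the parameters. It is constant and positive when all potentials equal $1$, all $b_v=1/2$, and the other parameters vanish. On a neighbourhood $\Theta$ of that point, normalizing $w$ gives a strictly positive distribution.

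The kernels (c) remain compatible with marginalization in the presence of cycles.

**Lemma 3.** *For a set $U$ of plain nodes, $\sum_{x_U}\prod_{v\in U}k_v$ does not depend on the inputs from outside $U$.*

*Proof.* Write $k_v=(1-x_v)+(2x_v-1)m_v$ and expand the product. The term for $Y\subseteq U$, summed over $x_U$, is the mixed difference of $\prod_{v\in Y}m_v$ in all the variables $x_Y$, with $x_{U\setminus Y}=0$. This product has degree at most $|Y|$, so the difference is its coefficient of $\prod_{v\in Y}x_v$. That coefficient is the permanent of the matrix of coefficients of the arrows within $Y$. ∎

**Proposition 1.** *For every parameter in $\Theta$, the distribution given by (3) is Markov to $G$.*

*Proof.* Let $A\perp B\mid C$, and use the notation of Section 3.2. Divide $V$ into blocks: line components with at least two nodes, single dotted nodes, and strongly connected components of the arrows among plain nodes. Since $G$ is tame, no arrow joins two nodes of a line component, and the blocks can be ordered so that all arrows between blocks point forwards.

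The set $S$ is a union of blocks. Sum over the variables $x$ of the other blocks in reverse order. Each block contributes a constant, by normalization or by Lemma 3. Next sum over the $y_{\alpha v}$ with $v\notin S$. This sets the variable at the other end of each such arc to $0$.

Now fix $x_C$. The following variables are called *free*:

- $x_v$ for $v\in S\setminus C$;
- both variables of each arc within $S$;
- each $e_v$, except when $v\in C$ and $v$ has no free input.

An exceptional $e_v$ is determined by $x_C$ through (b), and we substitute its value. Colour a free $x_v$ red if $v\in R_{\mathsf t}$, and a free $e_v$ red if $v\in R_{\mathsf d}$. Colour both variables of an arc within $S$ red if one of its endpoints is in $R_{\mathsf h}$. Then $x_A$ is red and $x_B$ is not. It suffices to show that no factor contains both red and non-red free variables, for then the marginal weight has the form $f(x_A,x_C)g(x_B,x_C)$.

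We first observe:

$$\text{A free input of } v\in S \text{ is red if and only if } v\in R_{\mathsf h},\text{ and then } v\text{ is entered by a head.}\tag{4}$$

Indeed, a red parent enters $v$ by a head, so $v\in R_{\mathsf h}$ by Lemma 1(iii). Conversely, if $v\in R_{\mathsf h}$, a parent outside $C$ is entered by a tail and is red by Lemma 1(i). For an arc within $S$, if one endpoint is in $R_{\mathsf h}$, the other is entered by a head and is in $R_{\mathsf h}$, so both are entered by heads.

Factors at lines have one colour by Lemma 1(i), and the $\mu_\alpha$ have one colour by definition. If an input of $Z_\tau$ is red, then $\tau\subseteq R_{\mathsf h}$ by (4) and Lemma 1(iii), so all its free inputs are red.

Consider the factor at a node $v\in S$. It involves $x_v$, $z_v$ and possibly $e_v$. If an input is red, then $v$ is entered by a head, and (4) and Lemma 1 make all its free variables red. If $x_v$ is red, then $v\in R_{\mathsf h}\cap R_{\mathsf d}$ by Lemma 1(ii), with the same conclusion. Suppose that $e_v$ is red. As $v$ is not a line node, the last section of a walk to $v$ is $v$ alone. So either $v\notin C$ and $x_v$ is red, or $v\in C$ is entered by a head and its free inputs are red.

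Finally, let $u\cdots v$, with $e_u$ red and $e_v$ free. Then $v$ is entered by a dot. If $v\notin C$, Lemma 1(i) makes $e_v$ red. If $v\in C$, then $v\in R_{\mathsf h}$ by Lemma 1(iii). The node $v$ has a free input, which is red by (4), and so $e_v$ is red. ∎

### 5.2. Faithfulness

We need two lemmas. The first reduces dependence along a whole walk to dependence between successive colliders. It is known from polynomial identity testing [22], and factorization of such polynomials is applied to independence in [5].

Let $W$ be a nonzero polynomial over a field, of degree at most one in each of the variables $\lambda_g$. For $g\ne g'$, put

$$\Delta_{gg'}W=W\,\partial_g\partial_{g'}W-\partial_gW\,\partial_{g'}W .$$

**Lemma 4.** *We have $\Delta_{gg'}W\ne0$ if and only if an irreducible factor of $W$ involves both $\lambda_g$ and $\lambda_{g'}$. Each variable occurs in at most one irreducible factor, so this relation is transitive.*

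*Proof.* The second assertion holds because degrees add. If no irreducible factor involves both variables, direct calculation gives $\Delta_{gg'}W=0$. If the irreducible factor $f$ involves both, then $\Delta_{gg'}W=(W/f)^2\Delta_{gg'}f$. Were this zero, $f$ would divide $\partial_gf$ or $\partial_{g'}f$. These are nonzero and each omits a variable of $f$, a contradiction. ∎

The second lemma describes a minimal connecting walk. Let $i$ and $j$ be connected given $C$. Contract every line whose endpoints are both in $C$ or both outside $C$, and call the result $\bar G$. Its lines join $C$ to its complement. Arcs may become loops and edges may become parallel, but by tameness no arrow becomes a loop. Contracted nodes still count as line nodes. The nodes $i$ and $j$, which may now coincide, remain connected.

Choose a subgraph $H$ of $\bar G$ with a minimal set of edges in which they are connected. In $H$, choose a connecting walk $\omega$ from $i$ to $j$ with the fewest edges other than lines and, subject to that, the fewest lines. Then $\omega$ uses every edge of $H$, and its non-collider sections are single nodes.

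**Lemma 5.** *Let $\tau$ be a line component of $H$ containing a line.*

*(i) Exactly one collider section $\rho$ of $\omega$ lies in $\tau$, and it uses every line of $\tau$.*

*Let $\rho$ be entered at $a$ through the edge $f_a$ and left at $b$ through the edge $f_b$.*

*(ii) Either $\rho$ is a path, or $\rho=\langle a,c,a\rangle$ and $a\notin C$ lies on no other section.*

*(iii) If a section in $\tau$ before $\rho$ has a head, then it is $\langle a\rangle$, the head is its exit mark, and it is left through $f_a$. The symmetric statement holds for sections after $\rho$, with $b$ and $f_b$.*

*Proof.* No dots occur at $\tau$. Suppose that a section in $\tau$ has a head as its entry mark and a later one has a head as its exit mark. They could be joined within $\tau$ through $C$, which would shorten $\omega$. This proves (i), since lines occur only in collider sections. By minimality, $\rho$ is a path if $a\ne b$, and is $\langle a,c,a\rangle$ with $a\notin C$ otherwise.

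Let $\sigma=\langle v\rangle$ be a section in $\tau$ before $\rho$. By the preceding argument its entry mark is a tail. No later section can then end at $v$, since the part in between could be deleted. Hence $v\ne b$, and $\sigma$ is the only non-collider section at $v$. Together with the symmetric statement this proves (ii).

Suppose that $\sigma$ is left by a head, through an edge $f$. We form a closed walk $\omega'$ at $v$. If $f$ is an arrow, traverse it and return at once. If $f$ is an arc, $\omega$ continues with forward arrows until its next collider section, which is $\rho$ at the latest. Follow $\omega$ to the first node in $C$ and retrace the steps. In both cases $\omega'$ leaves and re-enters $v$ by a head, and its inner sections satisfy the conditions for being connecting.

Replace the part of $\omega$ between $\sigma$ and the occurrence of $v$ on $\rho$ by $\omega'$. The new walk is connecting, because the part of $\rho$ from $v$ to $b$ meets $C$. If $v\ne a$, it omits the line by which $\rho$ reaches $v$, contrary to the minimality of $H$. Thus $v=a$.

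If $f\ne f_a$, each of these edges is traversed only once by $\omega$, since $a$ lies only on $\sigma$ and $\rho$. If $\omega'$ avoids $f_a$, the new walk omits $f_a$. Otherwise $f_a$ is an arrow $u\to a$ with $u\notin C$, and using $a\leftarrow u\to a$ in place of $\omega'$ omits $f$. Both cases contradict the minimality of $H$. ∎

**Theorem 2.** *Let $G$ be tame. For almost every parameter in $\Theta$, the binary distribution given by (3) is faithful to $G$. Moreover, for any finite state spaces with at least two points each, there is a strictly positive distribution faithful to $G$.*

*Proof.* The second assertion follows from the first. Split each state space into two nonempty parts and, independently for each node, choose a point uniformly from the part indicated by the binary variable. This preserves the independence model.

For the first assertion, let $i$ and $j$ be connected given $C$. Let $w_{rs}$ be the sum of $w(x)$ over all $x$ with $x_i=r$, $x_j=s$ and $x_C=0$. By Proposition 1 it is enough to show that the rational function

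$$F=w_{00}w_{11}-w_{01}w_{10}$$

is not identically zero. We may evaluate it at any real parameters for which no $Z_\tau$ vanishes. In Part I we choose parameters that make the weight affine in one variable for each collider or dotted line. In Part II we apply Lemma 4.

**Part I.** Take $\bar G$, $H$ and $\omega$ as above. Whenever $\rho=\langle a,c,a\rangle$ in Lemma 5(ii), also contract its line and count the resulting node as belonging to $C$. Give every contracted line the potential $1\{x_u=x_v\}$. We may then work with the contracted graph, provided that the potential of a contracted node is a product of factors each involving at most one input.

Switch off the edges outside $H$: give lines and dotted lines the potential $1$, put $\varepsilon_\alpha=0$ for arcs, and let line nodes and plain nodes ignore the corresponding inputs. Only arrows into dotted nodes cannot be switched off. Call the remaining inputs *active*, and let $o_v$ be the maximum of the active inputs of $v$.

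*Line nodes.* For $v\notin C$, let $\psi_v$ be proportional to the Bernoulli law with mean $p_v$ if $o_v=0$ and mean $p'_v$ if $o_v=1$. The parameter $p_v$ is free. So is $p'_v$ if $v$ has exactly one active input. Otherwise put $p_v'=1$, which is achieved by $\psi_v(1)=p_v$ and $\psi_v(0)=(1-p_v)\prod(1-z)$, the product being over the active inputs. The factor of proportionality cancels from the kernel.

For $c\in C$, put $\psi_c(0)=1$ and $\psi_c(1)=\beta_c(1-o_c)$, with $\beta_c=0$ if $c$ is not on $\omega$. For a line $c-v$ of $H$ with $c\in C$, lying on the collider section $\rho$, put $\psi_{cv}(0,x_v)=1$ and

$$\psi_{cv}(1,x_v)=\begin{cases}x_v-p_v&\text{if } v\text{ is an inner node of }\rho,\\ p'_v-x_v&\text{if } v\text{ is an end of }\rho.\end{cases}$$

Consider a collider section of line nodes, with line component $\tau$ in $H$. By Lemma 5(iii), an inner node $v\notin C$ has no active input. Summing over $x_v$ therefore gives $1$ if its two neighbours are both $0$, gives $0$ if they differ, and gives $p_v(1-p_v)$ if both are $1$. Summing over an end $v\notin C$ gives $1$ if its neighbour is $0$, and $(p'_v-p_v)(1-o_v)$ if it is $1$. Only the two constant configurations on $\tau\cap C$ survive, so

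$$Z_\tau=1+\lambda_\tau\prod_{v\in\tau}(1-o_v),\qquad 
\frac1{Z_\tau}=\frac{1+\lambda_\tau\gamma_\tau}{1+\lambda_\tau},\qquad \gamma_\tau=\max_{v\in\tau}o_v .$$

For generic $p,p'$, the $\beta_c$ can be chosen to give $\lambda_\tau$ any value other than $-1$. When $x_C=0$, the numerator of the kernel is just the product of the Bernoulli laws.

*Plain nodes.* For $v\notin C$, keep $b_v$ and the coefficients of the active inputs free. For $c\in C$ on $\omega$, put $m_c=-\lambda_c\gamma_c$, where $\gamma_c$ is a linear combination of the active inputs with free coefficients. Then $k_c(0\mid z_c)=1+\lambda_c\gamma_c$. For other $c\in C$, put $m_c=0$.

*Dotted nodes.* For $v\notin C$, let $\psi_v$ be the Bernoulli law with mean $p_v$. For $c\in C$, the condition $x_c=0$ forces $e_c=o_c$. If $c$ is a collider with two heads on $\omega$, put $\psi_c(e_c)=1+\lambda_ce_c$ and $\gamma_c=o_c$. Otherwise put $\psi_c=1$. For a dotted line $g=uv$ of $H$, put $\psi_{uv}=1+\lambda_g\gamma_g$, where $\gamma_g$ is a linear combination of $e_u$ and $e_v$ with free coefficients.

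The *targets* are the colliders with two heads, the dotted lines of $H$, and the two endpoints of $\omega$, for which we put $\gamma_i=x_i$ and $\gamma_j=x_j$. Let $P_0$ denote summation, with $x_C=0$, against the product of the $\mu_\alpha$ and the laws and kernels just specified for the nodes outside $C$. Up to a nonzero factor, we have shown that

$$\sum_{r,s}w_{rs}(1+\lambda_i)^r(1+\lambda_j)^s
\quad\text{equals}\quad 
W=P_0\Big(\prod_{g}(1+\lambda_g\gamma_g)\Big),$$

where $g$ runs over the targets. Thus $F$ is a nonzero multiple of $\Delta_{ij}W$. The polynomial $W$ has degree at most one in each $\lambda_g$, and its coefficients are polynomials in the other free parameters. It remains to show that $\Delta_{ij}W$ is not the zero polynomial.

**Part II.** Apply Lemma 4 over the field of rational functions in the other parameters. It suffices to show that $\Delta_{gg'}W\ne0$ for distinct targets $g,g'$ that are consecutive on $\omega$.

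The part of $\omega$ between them, which we call a *trek*, has only arrows and arcs and no inner collider. It consists of two directed paths, its *legs*, which may be trivial. They start either from a common *source* outside $C$ or from the two ends of an arc. If a target is a dotted line, the leg ends at one of its endpoints $v$, and either $v$ is the source or $v\in C$ is reached by a head. No node forms two non-collider sections of the trek, since $\omega$ could then be shortened.

When all the $\lambda$ vanish,

$$\Delta_{gg'}W=P_0(1)P_0(\gamma_g\gamma_{g'})-P_0(\gamma_g)P_0(\gamma_{g'}).\tag{5}$$

We find values of the other parameters for which this is nonzero. Begin with all $p_v$, $b_v$ and $\varepsilon_\alpha$ equal to $0$, and all $p'_v$ equal to $1$. Give coefficient $1$ to the inputs of plain nodes used by the trek, and $0$ to the others. If $g$ or $g'$ is a dotted line, let its $\gamma$ be the $e_v$ at which the leg ends.

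Each $x_v$, and each of $\gamma_g$ and $\gamma_{g'}$, is now the maximum of some other variables. These dependences have no cycles, since cycles of $G$ with an arrow in the forward direction involve only plain nodes. Say that a variable *feeds* itself and everything that depends on it, directly or indirectly.

Changing $p_v$ or $b_v$ to $1/2$ at one node $v\notin C$ makes $x_v$ a fair coin, equal to $e_v$ if $v$ is dotted. If $v$ is the source, or if $x_v$ feeds both targets, then $\gamma_g$ and $\gamma_{g'}$ equal this coin, and (5) is $1/4$.

Suppose instead that the legs start from an arc $\alpha$, with variables $y$ and $y'$, and put $\varepsilon_\alpha=1$. Each of $y,y'$ feeds the target of its own leg. There are three cases.

*Case 1.* Neither feeds the other target. Then $\{\gamma_g,\gamma_{g'}\}=\{y,y'\}$, and (5) equals $1$.

*Case 2.* Both feed both targets. Then $\gamma_g=\gamma_{g'}=\max(y,y')$ has mean $-1$, and (5) equals $-2$.

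*Case 3.* The variable $y$ feeds both targets and $y'$ feeds only one. Then $\alpha$ is not a loop. Let $y$ be an input of $v$. If $v\in C$, it can feed two targets only when $v$ is dotted and both equal $o_v$, in which case $y'$ would also feed both. So $v\notin C$. If $x_v$ feeds both targets, use the coin at $v$ instead of the arc.

Otherwise $y$ feeds one target without passing through $x_v$. This means that $v$ lies in the line component $\tau$ of that target. Let $\rho$ be its collider section, and suppose by symmetry that the trek precedes $\rho$. The head of $\alpha$ at $v$ is the entry mark of $\rho$ or a mark of an earlier section in $\tau$. By Lemma 5(iii), $v=a$, $\alpha=f_a$, and $y$ is the only active input of $v$. A trek traverses an arc only once, so $\alpha$ is its last edge, and $y'$ belongs to the leg of the other target. The parameter $p'_v$ is free. Setting it to $0$ makes $y$ feed only $\gamma_\tau$ and does not affect what $y'$ feeds. We are then in Case 1. ∎

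## 6. Faithful discrete distributions for general graphs

### 6.1. Existence

For general graphs we unfold a connecting walk into a path, and combine the resulting distributions by the product construction of [7, 24].

**Lemma 6.** *Let $P$ be a graph consisting of one path from node $0$ to node $n$, which is connecting given $C$. There is a strictly positive binary distribution, Markov to $P$, in which $X_0$ and $X_n$ are dependent given $X_C$.*

*Proof.* The line components of $P$ are the sections of the path. Replace a dotted line between two non-collider sections by a line. Replace one between a non-collider and a collider by an arrow pointing to the collider. The resulting path $P'$ is still connecting given $C$.

Every separation in $P$ holds in $P'$. To see this, take a shortest connecting walk in $P'$ between two given nodes, for any conditioning set. The tail of a new arrow lies in a line component of $P'$ that has no heads. The walk therefore never enters a section by a new arrow and leaves it by the same arrow, as that detour could be deleted. Consequently, its collider sections are also colliders in $P$, and its non-collider sections are non-colliders in $P$ or split into such. So it is connecting in $P$. We may thus assume that every dotted line joins two collider sections, each with a head at its other end.

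Code all variables by the signs $\pm1$, and treat arcs as in Section 5.1. Give each section without a dot, including single nodes, a kernel of the form (a). Use the factor $\exp(\beta x_ux_v)$ for each line and $\exp(zx_v)$ for each input $z$ of $v$.

Let $b\cdots b'$ join sections $\rho$ and $\rho'$, with inputs $z$ and $z'$. Let $k(x_b,x_{b'}\mid z,z')$ be the unique $2\times2$ table with odds ratio $\vartheta$ in which each of the events $x_b=z$ and $x_{b'}=z'$ has probability $2/3$. It is invariant under reversing all four signs, so $\log k$ has no interactions of odd order. It has no interaction of order four, since the odds ratio is constant. Hence $k$ is a product of factors on pairs.

Let $\exp(\delta zx_b)$ be the factor on $(z,x_b)$, and let $\rho$ have $r$ lines. For large $\beta$, define $\delta'$ by $\tanh\delta'\,\tanh^r\beta=\tanh\delta$. Replace $\exp(\delta zx_b)$ by the chain with coupling $\delta'$ between $z$ and the first node of $\rho$, and coupling $\beta$ on its lines. Summing out the added nodes restores the original factor, up to a constant. Do the same for $\rho'$.

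After normalization, we obtain a kernel for $\rho\cup\rho'$. Besides factors at lines and nodes, it has factors on

$$(x_b,x_{b'}),\qquad (z,x_{b'}),\qquad (x_b,z'),\qquad (z,z').$$

Summing out $\rho'$ leaves a kernel that does not involve $z'$ and has one additional factor, on $(z,x_b)$. The same holds with the sections interchanged.

The proof of Proposition 1 applies once these additional factors are checked. Let $\rho\subseteq S$. By Lemma 1 and (4), if $z$ or $x_b$ is red, then $b\in R_{\mathsf d}$, so $b'$ is entered by a dot. Conversely, if $b$ is entered by a dot, then $z$ and $x_b$ are red whenever they are free. When both sections lie in $S$, these two facts handle the four displayed factors. When only $\rho$ does, $b'$ is not conditioned on. If it is entered by a dot, then so is $b$, by Lemma 1(i). This handles the factor on $(z,x_b)$ and proves the Markov property.

Finally, the weight of $(x_0,x_n)$ with $x_C=+1$ is a product of $2\times2$ matrices along the path. Non-collider sections contribute nonsingular matrices, and an arc contributes one with determinant $\varepsilon_\alpha$. A collider section, or a pair joined by a dotted line, contributes the probability that its nodes in $C$ are all $+1$, indexed by its two inputs. As $\beta\to\infty$, the nodes within each section become equal. For a single section, and for a pair when subsequently $\vartheta\to\infty$, the respective limits are

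$$\begin{pmatrix}\eta&1/2\\1/2&1-\eta\end{pmatrix}\ \text{ with }\eta\ne\tfrac12,\qquad \begin{pmatrix}2/3&1/3\\1/3&1/3\end{pmatrix}.$$

Both are nonsingular. Choose $\vartheta$ large, then $\beta$ large, and then all $\varepsilon_\alpha\ne0$ small enough for the weight to be positive. The product is nonsingular, which gives the dependence. ∎

**Theorem 3.** *For every graph $G$ there is a strictly positive distribution on a finite state space that is faithful to $G$.*

*Proof.* Let $\langle v_0,\dots,v_n\rangle$ be a walk connecting $i$ and $j$ given $C$. Form the path $P$ on $0,\dots,n$ with the same sequence of edge types and directions, and put $\pi(k)=v_k$. Let $Y$ be given by Lemma 6 for $P$ and $\pi^{-1}(C)$, and define $X_v=(Y_k:\pi(k)=v)$.

For any $C'$, the map $\pi$ sends walks connecting given $\pi^{-1}(C')$ to walks connecting given $C'$. Thus separations in $G$ lift to $P$, and $X$ is Markov to $G$. It is strictly positive, and $X_i$ and $X_j$ are dependent given $X_C$.

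Take one such vector for each connected triple $(i,j,C)$, independently, and combine their components node by node. A conditional independence holds for the combined vector exactly when it holds for every constituent. The result is therefore faithful. ∎

**Corollary 1.** *For graphs $G$ and $G'$ on the same nodes, the following are equivalent:*

*(i) $\mathcal J(G')\subseteq\mathcal J(G)$;*

*(ii) every regular Gaussian distribution Markov to $G$ is Markov to $G'$;*

*(iii) every strictly positive distribution on a finite state space that is Markov to $G$ is Markov to $G'$.*

*If $G$ is tame, the state spaces in (iii) may be fixed, with at least two points each.*

*Proof.* Clearly (i) implies the other statements. For the converses, use a distribution faithful to $G$. ∎

### 6.2. The number of states

We now show that none of the three combinations excluded by tameness can be admitted in Theorem 2. The following lemma is an elementary substitute for identifiability of latent class models [1].

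**Lemma 7.** *Let $Z$ take $N$ values, all with positive probability. Let $U_1,\dots,U_m$, with $m\ge N$, be finitely valued and conditionally independent given $Z$, with conditional laws $Q_l(\cdot\mid Z)$. There is an index $j$ such that every function of $Q_j(\cdot\mid Z)$ has the form $\mathbb E\{\phi(U_1,\dots,U_m)\mid Z\}$.*

*Proof.* Let $\mathcal V_J$ be the space of functions $\mathbb E\{\phi(U_J)\mid Z\}$. It contains the constants, increases with $J$, and has dimension at most $N$. Starting from $J=\varnothing$, add indices one at a time as long as some index increases the dimension. This stops with $|J|\le N-1$. For $j\notin J$ we then have $\mathcal V_{J\cup\{j\}}=\mathcal V_J$. By conditional independence, $\mathcal V_J$ is closed under multiplication by each $Q_j(s\mid Z)$. It thus contains all polynomials in these variables, and hence all functions of them. ∎

**Theorem 4.** *(i) Let $T_m$ be the tree with edges $a\to b-v$ and $v\cdots u_l$, $1\le l\le m$. In every strictly positive distribution on a finite state space that is faithful to $T_m$, the numbers of states of $X_a$ and $X_v$ have product greater than $m$.*

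*(ii) There is a graph without lines that has no strictly positive faithful binary distribution.*

*(iii) There is a graph without dotted lines that has no strictly positive faithful binary distribution.*

*Proof.* (i) Put $U=\{u_1,\dots,u_m\}$. In $T_m$ we have

$$a\perp U,\qquad u_l\perp (U\setminus\{u_l\})\cup\{b\}\mid\{a,v\},\qquad a\perp v\mid U\cup\{b\},$$

whereas $a$ and $u_l$ are connected given $v$. Suppose that the product is at most $m$, and apply Lemma 7 with $Z=(X_a,X_v)$. Since $X_U$ is independent of $X_a$, so is $Q_j(\cdot\mid Z)$. By positivity, the set of laws $Q_j(\cdot\mid x_a,x_v)$, as $x_v$ varies, is the same for all $x_a$.

The second separation gives

$$p(x_b,x_v,x_U\mid x_a)=p(x_b,x_v\mid x_a)\prod_lQ_l(x_{u_l}\mid x_a,x_v).$$

By the third, the conditional odds ratios between $X_v$ and $X_{u_j}$ do not depend on $x_a$. Hence, for any states $s,s'$ of $X_{u_j}$,

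$$Q_j(s\mid x_a,x_v)/Q_j(s'\mid x_a,x_v)=\phi(x_a)\chi(x_v)$$

for positive functions $\phi,\chi$. The maximum over $x_v$ does not depend on $x_a$, so $\phi$ is constant. Thus $X_a$ and $X_{u_j}$ are independent given $X_v$, contrary to faithfulness.

(ii) Take arrows $v\to v'$ and $v'\to v$. Join $v$ by dotted lines to a set $U$ of four further nodes, and $v'$ to another such set $U'$. Then $U\perp U'$, and the eight nodes are mutually separated given $\{v,v'\}$.

In a strictly positive faithful binary distribution, apply Lemma 7 to $U$ and to $U'$, with $Z=(X_v,X_{v'})$. This gives $u\in U$ and $u'\in U'$ whose conditional laws $Q(Z)$ and $Q'(Z)$ are independent random variables. Each of $u,u'$ is connected to $v$ given $v'$ and to $v'$ given $v$. So $Q$ and $Q'$ both depend on both coordinates of $Z$.

Two independent nonconstant functions on four points of positive probability must each split the points into two pairs. The only such split that depends on both coordinates is given by $X_v\oplus X_{v'}$. Thus $Q$ and $Q'$ determine each other, a contradiction.

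(iii) Take the lines $a-b$, $l_1-a$, $l_2-a$, $l_3-b$, $l_4-b$ and the arrows $i_k\to l_k$, $1\le k\le4$. Add a primed copy of this graph, and the arrows $b\to a'$ and $b'\to a$. With $I=\{i_1,\dots,i_4\}$, we have $I\perp I'$.

Two nodes are connected given all the others exactly when they are adjacent or are parents of the same line component. By the Hammersley–Clifford theorem [9], a strictly positive distribution factorizes over the cliques of the undirected graph of such pairs. A faithful binary distribution is therefore a product of factors on the edges and factors on $I\cup\{b'\}$ and $I'\cup\{b\}$. By faithfulness, no edge factor has odds ratio $1$.

Summing out the other nodes gives $p(x_I,x_{I'})=\operatorname{tr}(M_{x_I}M'_{x_{I'}})$, where

$$M_{x_I}(x_{b'},x_b)=\Psi(x_{b'},x_I)\,\big(1+\xi q^{x_{b'}}r^{x_b}\big)\,\zeta^{x_b},$$

and $M'$ has the same form. Here $q,r\ne1$ are the odds ratios on $b'\to a$ and $a-b$. The quantity $\xi$ is a product of nonconstant positive functions of $x_{i_1}$ and of $x_{i_2}$, so it takes at least three values. The same holds for $\zeta$, with $x_{i_3}$ and $x_{i_4}$. The odds ratio of $M_{x_I}$ is

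$$\kappa(\xi)=1+\frac{\xi(1-q)(1-r)}{(1+\xi q)(1+\xi r)} .$$

This function takes each value at most twice, so the matrices do not all have the same odds ratio.

For fixed $\xi$, three values of $\zeta$ give pairwise nonproportional zeros of the quadratic form $M_{00}M_{11}-\kappa(\xi)M_{01}M_{10}$. If the matrices $M_{x_I}$ spanned at most two dimensions, this form would vanish on their span, and all odds ratios would agree. They therefore span at least three dimensions, as do the matrices $M'_{x_{I'}}$. The trace pairing on the four-dimensional space of $2\times2$ matrices is nondegenerate, so the array $p(x_I,x_{I'})$ has rank at least two. This contradicts $I\perp I'$. ∎

## 7. Summary and conclusion

The separation criterion of [10] is complete for the entire class of graphs on which it is defined. Every independence model it produces is that of a regular Gaussian distribution and of a strictly positive discrete distribution. In particular, no further independence can be deduced from the global Markov property, and inclusion between the statistical models is determined by separation alone.

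The Gaussian and discrete cases differ in one respect. A single real variable at each node always suffices, whereas the number of states needed by a strictly positive discrete distribution may grow with the graph. This does not happen for tame graphs, where two states are enough. The examples in Theorem 4 show that each of the three restrictions defining this class is needed.

Tameness is not necessary for an individual graph, and we have not characterized all graphs with a strictly positive faithful binary distribution. We also do not know whether a bounded number of states suffices for all graphs when zero probabilities are allowed. Finally, the statements about almost every parameter refer to the families (1) and (3), which need not contain every Markov distribution.

## References

[1] Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* **37** 3099–3132.

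[2] Andersson, S. A., Madigan, D. and Perlman, M. D. (2001). Alternative Markov properties for chain graphs. *Scand. J. Stat.* **28** 33–85.

[3] Boeken, P., Forré, P. and Mooij, J. M. (2024). Are Bayesian networks typically faithful? arXiv:2410.16004.

[4] Drton, M. (2009). Discrete chain graph models. *Bernoulli* **15** 736–753.

[5] Garrabrant, S. (2021). Temporal inference with finite factored sets. arXiv:2109.11513.

[6] Geiger, D. and Pearl, J. (1990). On the logic of causal models. In *Uncertainty in Artificial Intelligence 4* 3–14. North-Holland.

[7] Geiger, D. and Pearl, J. (1993). Logical and algorithmic properties of conditional independence and graphical models. *Ann. Statist.* **21** 2001–2021.

[8] Koster, J. T. A. (2002). Marginalizing and conditioning in graphical models. *Bernoulli* **8** 817–840.

[9] Lauritzen, S. L. (1996). *Graphical Models.* Clarendon Press, Oxford.

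[10] Lauritzen, S. and Sadeghi, K. (2018). Unifying Markov properties for graphical models. *Ann. Statist.* **46** 2251–2278.

[11] Levitz, M., Perlman, M. D. and Madigan, D. (2001). Separation and completeness properties for AMP chain graph Markov models. *Ann. Statist.* **29** 1751–1784.

[12] Lněnička, R. and Matúš, F. (2007). On Gaussian conditional independence structures. *Kybernetika* **43** 327–342.

[13] Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. In *Proc. 11th Conference on Uncertainty in Artificial Intelligence* 411–418.

[14] Meek, C. and Sadeghi, K. (2026). Characterizing and identifying separable graphical models. arXiv:2607.01057.

[15] Neal, R. M. (2000). On deducing conditional independence from $d$-separation in causal graphs with feedback. *J. Artificial Intelligence Res.* **12** 87–91.

[16] Peña, J. M. (2009). Faithfulness in chain graphs: the discrete case. *Internat. J. Approx. Reason.* **50** 1306–1313.

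[17] Peña, J. M. (2011). Faithfulness in chain graphs: the Gaussian case. *Proc. Mach. Learn. Res.* **15** 588–599.

[18] Peña, J. M. (2014). Marginal AMP chain graphs. *Internat. J. Approx. Reason.* **55** 1185–1206.

[19] Richardson, T. S. and Spirtes, P. (2002). Ancestral graph Markov models. *Ann. Statist.* **30** 962–1030.

[20] Sadeghi, K. (2016). Marginalization and conditioning for LWF chain graphs. *Ann. Statist.* **44** 1792–1816.

[21] Sadeghi, K. (2017). Faithfulness of probability distributions and graphs. *J. Mach. Learn. Res.* **18**(148) 1–29.

[22] Shpilka, A. and Volkovich, I. (2010). On the relation between polynomial identity testing and finding variable disjoint factors. In *Proc. ICALP 2010* 408–419.

[23] Spirtes, P. (1995). Directed cyclic graphical representations of feedback models. In *Proc. 11th Conference on Uncertainty in Artificial Intelligence* 491–498.

[24] Studený, M. and Bouckaert, R. R. (1998). On chain graph models for description of conditional independence structures. *Ann. Statist.* **26** 1434–1495.

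[25] Teh, K. Z., Sadeghi, K. and Soo, T. (2026). Interpretable causal graphical models for equilibrium systems with confounding. arXiv:2603.24859.

[26] Wermuth, N., Marchetti, G. M. and Cox, D. R. (2009). Triangular systems for symmetric binary variables. *Electron. J. Stat.* **3** 932–955.

[27] Zhao, Q. (2024). A matrix algebra for graphical statistical models. arXiv:2407.15744.
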